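\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{{\upharpoonright}}

\title{Every fragmenting metric is forced by a compact topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric compact Hausdorff space is \emph{fragmented} if its nonempty closed subsets have nonempty relatively open subsets of arbitrarily small diameter. The underlying topological spaces are the Radon--Nikod\'ym compact spaces.
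We prove that for every fragmented space $X$ there is a Radon--Nikod\'ym compact space which, under \emph{every} compatible fragmenting metric, contains a topological and uniform copy of $X$.
With this we settle, in ZFC, two problems recorded by Avil\'es and Kalenda: a Radon--Nikod\'ym compact space need not embed into the space of probability measures on a scattered compact space, and it need not even be a continuous image of a closed subspace of such a space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stone duality rests on the fact that every Stone space embeds into a power of the two-point space, and Gelfand duality on the fact that every compact Hausdorff space embeds into a power of $[0,1]$. Abbadini and Hofmann \cite{AH25,AH26} recently obtained the corresponding theory for \emph{metric compact Hausdorff spaces}, that is, compact Hausdorff spaces carrying a lower semicontinuous metric. They showed that a product of intervals is a regular injective regular cogenerator, and deduced that the dual category is a variety. In the symmetric case, the only one considered here, these spaces are the compact topometric spaces of Ben Yaacov \cite{BY08}.

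Among Stone spaces, the scattered ones are those that can be exhausted by the Cantor--Bendixson analysis. Their metric counterparts are the \emph{fragmented} spaces, in which every nonempty closed set has nonempty relatively open subsets of arbitrarily small diameter; see \cite{BY08} for the role of this analysis in continuous logic. The underlying topological spaces have a longer history. By a theorem of Namioka \cite{Nam87}, they are precisely the \emph{Radon--Nikod\'ym compact spaces}: the weak$^*$ compact subsets of duals of Asplund spaces.

An infinite power of an interval, with the supremum metric, is not fragmented. One is thus led to look for simple fragmented spaces that can take over the role of the cogenerator. The standard candidates are the spaces $P(S)$ of probability measures on a scattered compact space $S$. The following two questions appear in the problem list of Avil\'es and Kalenda \cite{AK10}, and the first is repeated by Avil\'es and Koszmider \cite[Sec.~1]{AK13}.
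\begin{enumerate}
\item[(Q1)] Is every Radon--Nikod\'ym compact space homeomorphic to a subspace of some $P(S)$?
\item[(Q2)] Is it at least a continuous image of a closed subspace of some $P(S)$?
\end{enumerate}
The answers are positive for metrisable spaces, and also for zero-dimensional ones, which embed into countable products of scattered compact spaces \cite{Arv02}. To our knowledge, both questions have remained open in general.

The difficulty is that the questions forget the metric. A fragmenting metric with bad geometry is no obstruction, since an embedding is free to induce a different one. Our main result, Theorem~\ref{t:main}, removes this freedom. To every fragmented space $X$ it associates a fragmented space $K$ containing many copies of $X$, such that every continuous map into $K$, and every continuous map from $K$ to a fragmented space, is \emph{uniformly} continuous over one of these copies. In particular, every compatible fragmenting metric on $K$ contains a uniform copy of $X$. It follows that a class of fragmented spaces represents all Radon--Nikod\'ym compact spaces topologically if and only if it represents all fragmented spaces uniformly (Corollary~\ref{c:transfer}).

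This makes the nonlinear geometry of Banach spaces available for purely topological questions. Using expander graphs, we answer (Q1) negatively, and we exclude at once all Asplund spaces of non-trivial type, all Asplund $\mathcal L_\infty$-spaces and all Asplund $C^*$-algebras as substitutes for $C(S)$ (Corollary~\ref{c:Q1}). A second obstruction, which is not geometric, answers (Q2) negatively (Theorem~\ref{t:Q2}). Both examples have weight at most $\cc=2^{\aleph_0}$.

The closest earlier work is the construction by Avil\'es and Koszmider \cite{AK13} of a continuous image of a Radon--Nikod\'ym compact space that is not Radon--Nikod\'ym (see also \cite{MM25}). We borrow its basic device: replace the points of a scattered space by compact spaces, guess where an unknown metric is small on a Cantor set, and pass this information to a limit by lower semicontinuity. There the device rules out all fragmenting metrics; here it prescribes them. Our other main tool is Matou\v{s}kov\'a's extension theorem \cite{Mat00}, on which \cite{AH26} is also based. The scattered space of Section~\ref{s:images} combines the refinement technique of the Kunen line \cite{JKR76} with the coding used in Shelah's black boxes \cite{She08}.

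\section{Preliminaries}

Throughout, metrics are symmetric and separated. A metric on a compact Hausdorff space $X$ is \emph{compatible} if it is lower semicontinuous, i.e., if the sets $\{(x,y)\mid d(x,y)\le r\}$ are closed. Topological terms always refer to the compact topology, and not to the one induced by $d$.

\begin{definition}[Morphisms and uniform maps]
A \emph{metric compact Hausdorff space} is a compact Hausdorff space with a compatible metric. A continuous map between two such spaces is
\begin{enumerate}
\item a \emph{morphism} if it is non-expansive, and an \emph{embedding} if it preserves distances;
\item a \emph{uniform map} if it is uniformly continuous for the metrics;
\item a \emph{uniform embedding} if it is an injective uniform map whose inverse, defined on the image, is uniformly continuous.
\end{enumerate}
\end{definition}

\begin{definition}[Fragmented space]
A metric compact Hausdorff space is \emph{fragmented} if, for every $\varepsilon>0$, every nonempty closed subset has a nonempty relatively open subset of diameter at most $\varepsilon$. A compact Hausdorff space is \emph{Radon--Nikod\'ym} if it is fragmented for some compatible metric.
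\end{definition}

Replacing $d$ by $\min\{d,1\}$ changes neither fragmentation nor the uniform maps.

\begin{example}
Compact metric spaces are fragmented. We will use $I=[0,1]$ and the Cantor space $\Delta=\{0,1\}^\N$, where $d(z,z')=2^{-m}$ if $m\ge 0$ is the first index at which $z$ and $z'$ differ.
\end{example}

A topological space is \emph{scattered} if every nonempty subset has a relatively isolated point. Scattered compact Hausdorff spaces are closed under finite products and continuous Hausdorff images. For such a space $S$, we write $P(S)$ for the space of Radon probability measures on $S$, with the weak$^*$ topology and the total variation metric.

\begin{theorem}\label{t:known}\hfill
\begin{enumerate}
\item If $E$ is an Asplund space, every weak$^*$ compact subset of $E^*$ is fragmented for the norm metric. Every Radon--Nikod\'ym compact space is homeomorphic to such a set.
\item If $K$ is Radon--Nikod\'ym, then $C(K)$ is \emph{generated} by some Asplund space $E$, i.e., there is a bounded operator $E\to C(K)$ with dense range.
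\item If $S$ is scattered and compact, then every Radon measure on $S$ is purely atomic and $C(S)$ is Asplund. In particular, $P(S)$ is fragmented.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{NP75,Nam87} for (1), \cite[Thm.~1.5.4]{Fab97} for (2), and \cite{Rud57,NP75} for (3).
\end{proof}

\begin{theorem}[Separation of two points]\label{t:tietze}
Let $X$ be a metric compact Hausdorff space, $p,q\in X$ and $r\in I$ with $r\le d(p,q)$. There is a morphism $\theta\colon X\to I$ with $\theta(p)=0$ and $\theta(q)=r$.
\end{theorem}
\begin{proof}
Apply the extension theorem \cite[Thm.~2.4]{Mat00}, in the form \cite[Cor.~3.4]{AH26}, to the closed set $\{p,q\}$.
\end{proof}

All our spaces are obtained from the following form of resolution (cf.\ \cite{Wat92,AK13}).

\begin{definition}[System]
Let $B$ be a scattered locally compact Hausdorff space. A \emph{system} over $B$ assigns to each $s\in B$ a nonempty fragmented space $M_s$ with distances at most $1$, a compact open neighbourhood $U_s$ of $s$, and morphisms $\Phi_{st}\colon M_t\to M_s$ for $t\in U_s$. We require that $\Phi_{ss}=\id$ and that every $t\in U_s$ have a neighbourhood $V\subseteq U_s\cap U_t$ with
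\begin{equation}\label{e:coh}
\Phi_{sw}=\Phi_{st}\circ\Phi_{tw}\qquad\text{for all }w\in V.
\end{equation}
The \emph{resolution} of the system is the disjoint union $K$ of the \emph{fibres} $M_s$ and of one further point $\infty$. Its metric $d$ is the given one on each fibre, and is $1$ on all other pairs of distinct points.
\end{definition}

\begin{lemma}\label{l:res}
The resolution $K$ carries a topology making it a fragmented metric compact Hausdorff space, such that each inclusion $M_s\to K$ is an embedding, and a net $p_i\in M_{t_i}$ converges to $p\in M_s$ if and only if
\begin{equation}\label{e:conv}
t_i\to s\qquad\text{and}\qquad \Phi_{st_i}(p_i)\to p .
\end{equation}
If $\lambda$ is an infinite cardinal bounding $|B|$ and the weights of the fibres, then $K$ has weight at most $\lambda$.
\end{lemma}

\begin{proof}
Let $H=K\setminus\{\infty\}$, let $h\colon H\to B$ send $M_s$ to $s$, and let $g_s\colon h^{-1}(U_s)\to M_s$ be equal to $\Phi_{st}$ on $M_t$. Give $H$ the topology generated by the preimages of open sets under $h$ and the maps $g_s$. By \eqref{e:coh}, if $t\in U_s$ then $g_s=\Phi_{st}\circ g_t$ on the preimage of a neighbourhood of $t$. Hence a net converges to $p\in M_t$ as soon as its image under $h$ converges to $t$ and its image under $g_t$ converges to $p$. The converse is clear, and this proves \eqref{e:conv}. It follows that $H$ is Hausdorff and that each fibre keeps its topology. Since $B$ is locally compact, its weight is at most $\lambda$; so the same holds for $H$.

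Let $C\subseteq B$ be compact, and take a universal net in $h^{-1}(C)$. Its image under $h$ converges to some $t\in C$, and its image under $g_t$, which is eventually defined, converges in $M_t$. So the net converges, and $h^{-1}(C)$ is compact. Thus $H$ is locally compact. We topologise $K$ as its one-point compactification. Then $h$ extends continuously to a map from $K$ to the one-point compactification of $B$, which is scattered.

To see that $d$ is compatible, let $p_i\to p$ and $q_i\to q$ with $d(p_i,q_i)\le r<1$. Then $h(p_i)=h(q_i)$, and so $h(p)=h(q)$. Either $p=q=\infty$, or $p,q\in M_t$ for some $t$. In the latter case we eventually have $d(g_t(p_i),g_t(q_i))\le r$, because the maps $\Phi_{tw}$ are non-expansive. Since the metric of $M_t$ is compatible, $d(p,q)\le r$.

Finally, let $F\subseteq K$ be closed and nonempty, and let $t$ be isolated in $h(F)$. Then $F\cap h^{-1}(t)$ is open in $F$, and is either $\{\infty\}$ or a nonempty closed subset of $M_t$. So it has nonempty relatively open subsets of arbitrarily small diameter.
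\end{proof}

\section{Uniformity of continuous maps}\label{s:main}

We prove the main result by applying one construction twice. Let $Y$ and $M$ be nonempty fragmented spaces with distances at most $1$, let $\kappa$ be an infinite cardinal, and let $\Theta$ be the set of morphisms $Y\to M$.

Let $B$ be the tree of all sequences $s\colon\alpha\to\Theta$ with $\alpha<\kappa^+$, and write $|s|=\alpha$. We call $s$ a \emph{limit node} if $|s|$ is a nonzero limit ordinal. We give $B$ the usual interval topology: non-limit nodes are isolated, and the basic neighbourhoods of a limit node $s$ are the sets $\{s\res\alpha\mid\beta<\alpha\le|s|\}$ with $\beta<|s|$. This space is Hausdorff and locally compact. It is scattered, because a node of least length in a subset is isolated in it.

For a non-limit node $s$, put $M_s=Y$ and $U_s=\{s\}$. For a limit node $s$, put $M_s=M$ and $U_s=\{s\res\alpha\mid\alpha\le|s|\}$, and for $t\in U_s$ put
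\[
\Phi_{st}=\begin{cases} s(|t|)\colon Y\to M&\text{if $t$ is not a limit node,}\\ \id_M&\text{if $t$ is a limit node.}\end{cases}
\]
Condition \eqref{e:coh} holds with $V=U_t$.

\begin{definition}[The space $T_\kappa(Y,M)$]
We denote the resolution of this system by $T_\kappa(Y,M)$. Its fibres over non-limit nodes are the \emph{copies of $Y$}, and its fibres over limit nodes are the \emph{copies of $M$}.
\end{definition}

Fix a compact Hausdorff space $L$ and a continuous map $\pi\colon L\to T_\kappa(Y,M)$. A \emph{request} is a triple $(R,p,q)$, where $R\subseteq L\times L$ is closed and $p,q\in M$. It is \emph{available} at a copy of $Y$ if there are $(l,l')\in R$ and $\theta\in\Theta$ such that $\pi(l)$ and $\pi(l')$ lie in that copy, $\theta(\pi(l))=p$ and $\theta(\pi(l'))=q$. It is \emph{fulfilled} at a copy of $M$ if there is $(l,l')\in R$ such that $\pi(l)$ and $\pi(l')$ are the points $p$ and $q$ of that copy.

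\begin{lemma}[Fulfilling requests]\label{l:requests}
Let $\mathcal A$ be a set of at most $\kappa$ requests. There are a set $\mathcal B$ of $\kappa^+$ copies of $Y$ and a copy $M'$ of $M$ such that every request in $\mathcal A$ that is available at $\kappa^+$ members of $\mathcal B$ is fulfilled at $M'$.
\end{lemma}

\begin{proof}
We define a branch $b\colon\kappa^+\to\Theta$ by recursion, \emph{serving} at most one request at each stage. For $A\in\mathcal A$, let
\[
w_\alpha(A)=\sup\{\beta+1\mid\beta<\alpha\text{ and $A$ was served at stage }\beta\}.
\]
Suppose that $b\res\alpha$ is not a limit node and that some request in $\mathcal A$ is available at the fibre over it. We then serve an available request $A$ for which $w_\alpha(A)$ is least. This means that we choose witnesses $(l_\alpha,l'_\alpha)$ and $\theta$ for its availability, and set $b(\alpha)=\theta$. At all other stages, $b(\alpha)$ is arbitrary. Let $\mathcal B$ consist of the fibres over the non-limit nodes $b\res\alpha$.

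Let $A\in\mathcal A$ be available at $\kappa^+$ stages. We claim that it is served at unboundedly many stages. Otherwise, it is served only before some stage $\beta<\kappa^+$. At each stage $\alpha\ge\beta$ at which $A$ is available, we then serve a request $A'$ with $w_\alpha(A')\le w_\alpha(A)\le\beta$. From then on $w(A')>\beta$, so these $\kappa^+$ stages serve pairwise distinct requests. This contradicts $|\mathcal A|\le\kappa$.

The intersection of at most $\kappa$ closed unbounded subsets of $\kappa^+$ is closed and unbounded. So there is a limit ordinal $0<\gamma<\kappa^+$ such that every such request $A=(R,p,q)$ is served cofinally often below $\gamma$. Let $s=b\res\gamma$ and $M'=M_s$. As $\alpha$ increases to $\gamma$ through the stages at which $A$ is served, $b\res\alpha$ converges to $s$, and $\Phi_{s,b\res\alpha}=b(\alpha)$ sends $\pi(l_\alpha)$ to $p$ and $\pi(l'_\alpha)$ to $q$. By \eqref{e:conv}, $\pi(l_\alpha)$ and $\pi(l'_\alpha)$ converge to the points $p$ and $q$ of $M'$. Any cluster point of $(l_\alpha,l'_\alpha)$ lies in $R$ and shows that $A$ is fulfilled at $M'$.
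\end{proof}

\begin{proposition}[Maps out of the tree]\label{p:out}
Let $X$ be a nonempty fragmented space with distances at most $1$ and weight at most $\kappa$. Every continuous map $f$ from $T_\kappa(\Delta,X)$ to a fragmented space $Z$ is uniformly continuous on some copy of $X$.
\end{proposition}

\begin{proof}
Take $L=T_\kappa(\Delta,X)$ and $\pi=\id$. For $i\in\N$, the set
\[
R_i=\{(l,l')\mid d_Z(f(l),f(l'))\le 2^{-i}\}
\]
is closed. For $m\in\N$, choose a dense subset $D_m$ of $\{(p,q)\in X\times X\mid d(p,q)\le2^{-m}\}$ with $|D_m|\le\kappa$. Apply Lemma~\ref{l:requests} to the requests $(R_i,p,q)$ with $i\in\N$ and $(p,q)\in\bigcup_m D_m$. We obtain $\mathcal B$ and a copy $X'$ of $X$.

Fix $i$, and let $\Delta'\in\mathcal B$. The closed set $f(\Delta')$ has a nonempty relatively open subset of diameter at most $2^{-i}$, whose preimage is open in $\Delta'$. Hence there are $m=m(\Delta')$ and $z,z'\in\Delta'$ with
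\[
(z,z')\in R_i,\qquad z(m)=0,\qquad z'(m)=1.
\]
For $(p,q)\in D_m$, let $\theta\colon\Delta\to X$ send a sequence to $p$ if its $m$-th term is $0$, and to $q$ otherwise. This is a morphism, since sequences with different $m$-th terms are at distance at least $2^{-m}$. So $(R_i,p,q)$ is available at $\Delta'$.

Some $m$ equals $m(\Delta')$ for $\kappa^+$ members $\Delta'$ of $\mathcal B$. For this $m$, every pair in $D_m$, viewed in $X'$, belongs to $R_i$. As $R_i$ is closed, all $p,q\in X'$ with $d(p,q)\le2^{-m}$ satisfy $d_Z(f(p),f(q))\le2^{-i}$. Since $i$ was arbitrary, $f$ is uniformly continuous on $X'$.
\end{proof}

\begin{proposition}[Maps into the tree]\label{p:in}
Let $Y$ be a nonempty fragmented space with distances at most $1$, and let $L$ be any metric compact Hausdorff space. For every continuous map $\pi\colon L\to T_{\aleph_0}(Y,I)$ there is a copy $Y'$ of $Y$ such that $\pi$ is uniformly continuous on $\pi^{-1}(Y')$.
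\end{proposition}

\begin{proof}
Suppose not, and let $R_n=\{(l,l')\mid d_L(l,l')\le2^{-n}\}$. For each copy $Y'$ there is then an integer $k(Y')\ge1$ such that, for every $n$, some $(l,l')\in R_n$ satisfies $\pi(l),\pi(l')\in Y'$ and $d(\pi(l),\pi(l'))\ge1/k(Y')$. By Theorem~\ref{t:tietze}, all the requests $(R_n,0,1/k(Y'))$ are available at $Y'$.

Apply Lemma~\ref{l:requests} to the requests $(R_n,0,1/k)$ with $n\in\N$ and $k\ge1$. We obtain $\mathcal B$ and a copy $I'$ of $I$. Some $k$ equals $k(Y')$ for $\aleph_1$ members of $\mathcal B$. For this $k$, the closed set of pairs $(l,l')$ that $\pi$ sends to the points $0$ and $1/k$ of $I'$ meets every $R_n$. By compactness it meets $\bigcap_nR_n$, which is the diagonal of $L$. This is impossible, since $0\neq1/k$.
\end{proof}

\begin{remark}[Weights]\label{r:weight}
If $X$ has weight at most $\kappa$, then $|X|\le2^\kappa$, so there are at most $2^\kappa$ morphisms $\Delta\to X$. If $Y$ has weight at most $2^\kappa$, there are at most $(2^\kappa)^{\aleph_0}=2^\kappa$ continuous maps $Y\to I$. Therefore the trees underlying $T_\kappa(\Delta,X)$ and $T_{\aleph_0}(Y,I)$ have at most $2^\kappa$ nodes. By Lemma~\ref{l:res}, both spaces have weight at most $2^\kappa$.
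\end{remark}

\begin{theorem}[The topology forces the metric]\label{t:main}
Let $X$ be a nonempty fragmented space with distances at most $1$ and weight at most an infinite cardinal $\kappa$. There are a fragmented space $K$ of weight at most $2^\kappa$ and a family of embedded copies of $X$ in $K$ with the following properties.
\begin{enumerate}
\item Let $\pi\colon L\to K$ and $f\colon K\to Z$ be continuous maps, where $L$ is a metric compact Hausdorff space and $Z$ is fragmented. Then there is a copy $X'$ of $X$ such that $\pi$ is uniformly continuous on $\pi^{-1}(X')$ and $f$ is uniformly continuous on $X'$.
\item Every continuous injection of $K$ into a fragmented space is a uniform embedding on some copy of $X$. In particular, $X$ embeds uniformly into $(K,\rho)$ for every compatible metric $\rho$ that fragments $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=T_\kappa(\Delta,X)$ and $K=T_{\aleph_0}(Y,I)$, and take the copies of $X$ inside the copies of $Y$. The bound on the weight is given by Remark~\ref{r:weight}.

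(1). By Proposition~\ref{p:in}, there is a copy $Y'$ of $Y$ such that $\pi$ is uniformly continuous on $\pi^{-1}(Y')$. By Proposition~\ref{p:out}, $f$ is uniformly continuous on some copy $X'\subseteq Y'$.

(2). If $f\colon K\to Z$ is injective, apply (1) with $L=f(K)$, carrying the metric of $Z$, and $\pi=f^{-1}$.
\end{proof}

\begin{corollary}[Topological and uniform representations]\label{c:transfer}
Let $\mathcal Y$ be a class of fragmented spaces.
\begin{enumerate}
\item Every Radon--Nikod\'ym compact space is homeomorphic to a subspace of a member of $\mathcal Y$ if and only if every fragmented space embeds uniformly into a member of $\mathcal Y$.
\item Every Radon--Nikod\'ym compact space is a continuous image of a closed subspace of a member of $\mathcal Y$ if and only if every fragmented space is the image of a closed subspace of a member of $\mathcal Y$ under a uniform map.
\end{enumerate}
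\end{corollary}

\begin{proof}
The implications from right to left are immediate. For the others, take a nonempty fragmented space $X$, truncate its metric at $1$, and apply the hypothesis to the space $K$ of Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} is sharp in three respects. First, as a metric space $K$ is a union of copies of $X$, $\Delta$, $I$ and single points, at mutual distance $1$; so essentially nothing but $X$ is forced. Secondly, no modulus of continuity can be prescribed, since $\omega\circ d$ is a compatible fragmenting metric for every concave homeomorphism $\omega$ of $I$ fixing $0$. Thirdly, the metric $\rho$ must be assumed to fragment $K$, because the discrete metric is compatible with every compact Hausdorff topology.
\end{remark}

\section{About embeddings into spaces of measures}

By Theorem~\ref{t:main}, to answer (Q1) it suffices to find one fragmented space with bad ge\-om\-e\-try. A convergent sequence will do.

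Choose one representative of each isometry class of nonempty finite metric spaces with rational distances at most $1$. Let $X_0$ be the one-point compactification of their disjoint union, with distance $1$ between distinct points that do not lie in a common summand. For $r<1$, the set $\{d\le r\}$ contains $(\infty,\infty)$ and has no other accumulation point. So the metric is compatible. Since $X_0$ is scattered, it is fragmented.

We use the following result of Lafforgue \cite{Laf09} (see also \cite{MN14}). For Hilbert spaces, which is the only case needed for (Q1), it is the usual spectral property of expander graphs.

\begin{theorem}\label{t:exp}
There is a sequence of regular graphs $(V_n,E_n)$ of fixed degree, with $|V_n|\to\infty$, having the following property. For every Banach space $F$ of non-trivial type there is a constant $c$ such that, for all $n$ and all $f\colon V_n\to F$,
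\[
\frac1{|V_n|^2}\sum_{u,v\in V_n}\|f(u)-f(v)\|^2\le\frac c{|E_n|}\sum_{\{u,v\}\in E_n}\|f(u)-f(v)\|^2 .
\]
\end{theorem}

The next lemma is a standard consequence; for Hilbert spaces, results of this kind go back to Enflo \cite{Enf69}.

\begin{lemma}\label{l:X0}
The metric space $X_0$ is not uniformly homeomorphic to a subset of a Banach space of non-trivial type.
\end{lemma}

\begin{proof}
Let $F$ have non-trivial type, let $f\colon X_0\to F$ be uniformly continuous, and let $\delta>0$. Choose $j\ge1$ such that $d(p,q)\le1/j$ implies $\|f(p)-f(q)\|\le\delta$. As the degree is fixed, for large $n$ at least half of the pairs in $V_n\times V_n$ are at graph distance at least $j$. Regard $V_n$ as a summand of $X_0$, with the metric $\min\{1,\operatorname{dist}/j\}$. By Theorem~\ref{t:exp}, there are $u,v\in V_n$ with $d(u,v)=1$ and $\|f(u)-f(v)\|^2\le2c\delta^2$. Since $\delta$ was arbitrary, $f$ has no uniformly continuous inverse.
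\end{proof}

\begin{theorem}\label{t:Q1}
There is a Radon--Nikod\'ym compact space $K$ of weight at most $\cc$ such that, for every compatible metric $\rho$ that fragments $K$, the metric space $(K,\rho)$ is not uniformly homeomorphic to a subset of a Banach space of non-trivial type.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main}(2) to $X_0$, with $\kappa=\aleph_0$, and use Lemma~\ref{l:X0}.
\end{proof}

\begin{corollary}[Answer to (Q1)]\label{c:Q1}
The space $K$ of Theorem~\ref{t:Q1} is not homeomorphic to a subspace of $P(S)$ for any scattered compact space $S$.

More generally, let $E$ be an Asplund space that has non-trivial type, or is an $\mathcal L_\infty$-space, or is a $C^*$-algebra. Then $K$ is not homeomorphic to a weak$^*$ compact subset of $E^*$. Hence $C(K)$ is generated by an Asplund space, but not by any such $E$.
\end{corollary}

\begin{proof}
Measures on $S$ are atomic, so we can define $\sqrt\mu=(\sqrt{\mu(\{a\})})_{a\in S}\in\ell_2(S)$ for $\mu\in P(S)$. We have
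\[
\|\sqrt\mu-\sqrt{\mu'}\|_2^2\le\|\mu-\mu'\|\le2\,\|\sqrt\mu-\sqrt{\mu'}\|_2 .
\]
Thus an embedding of $K$ into $P(S)$ would induce a metric on $K$ contradicting Theorem~\ref{t:Q1}.

For the second assertion, by Theorem~\ref{t:known}(1) it suffices to know that the unit ball of $E^*$ is uniformly homeomorphic to a subset of a space of non-trivial type. If $E$ has non-trivial type, so does $E^*$. If $E$ is an $\mathcal L_\infty$-space, then $E^*$ is isomorphic to a subspace of some $L_1(\mu)$, and the Mazur map is a uniform homeomorphism between the unit balls of $L_1(\mu)$ and $L_2(\mu)$; see \cite{BL00}. If $E$ is a $C^*$-algebra, then $E^*$ is the predual of a von Neumann algebra, and the noncommutative Mazur map serves the same purpose \cite{Ric15}.

Finally, the adjoint of an operator $E\to C(K)$ with dense range maps the point masses homeomorphically onto a weak$^*$ compact subset of $E^*$. The last assertion follows from this and Theorem~\ref{t:known}(2).
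\end{proof}

\section{The case of continuous images}\label{s:images}

By Proposition~\ref{p:in}, to answer (Q2) it suffices to construct a fragmented space $W$ that is not the image of a closed subspace of any $P(S)$ under a uniform map. All the fibres of $W$ will be copies of the compact metric space
\[
Q=I\times\Delta,\qquad d((u,z),(u',z'))=\min\{1,\,|u-u'|+d(z,z')\}.
\]

We first construct the base. Let $\Lambda=\cc^\N$, and let $[\sigma]\subseteq\Lambda$ be the set of extensions of a finite sequence $\sigma$. For $y\in\Lambda$, put $\rk(y)=\sup_ny(n)$. Since $\cc$ has uncountable cofinality, $\rk(y)<\cc$. There are $\cc$ pairs $(x,\theta)$ with $x\in\Lambda$ and $\theta\colon Q\to Q$ a morphism. Enumerate them as $(x_\xi,\theta_\xi)_{\xi<\cc}$, in such a way that each pair occurs for unboundedly many $\xi$.

Call $n\in\N$ \emph{active} for $y\in\Lambda$ if the ordinal $\xi=y(n)$ satisfies
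\[
x_\xi\res n=y\res n\qquad\text{and}\qquad\rk(x_\xi)<\xi .
\]
In this case we write $y_n=x_\xi$ and $\varphi_{y,n}=\theta_\xi$. Then $\rk(y_n)<\rk(y)$, and $n$ is the first index at which $y_n$ and $y$ differ. By recursion on the rank, define
\[
V_{y,n}=U_{y_n}\cap[y_n\res(n+1)],\qquad U_y=\{y\}\cup\bigcup_{n\text{ active for }y}V_{y,n}.
\]
The elements of $V_{y,n}$ first differ from $y$ at $n$, so this union is disjoint. We may therefore define, by the same recursion, $\Phi_{yy}=\id_Q$ and
\[
\Phi_{yw}=\varphi_{y,n}\circ\Phi_{y_nw}\qquad(w\in V_{y,n}).
\]

\begin{lemma}\label{l:base}
There is a scattered locally compact Hausdorff topology on $\Lambda$ in which the sets $U_y\cap[y\res k]$, $k\in\N$, form a neighbourhood base at $y$. The sets $U_y$ and the maps $\Phi_{yw}$, with $M_y=Q$ for all $y$, form a system over this space.
\end{lemma}

\begin{proof}
We claim that, if $x\in U_y$, then for all large $k$
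\[
U_y\cap[x\res k]=U_x\cap[x\res k],\qquad\text{and}\qquad\Phi_{yw}=\Phi_{yx}\circ\Phi_{xw}\text{ for $w$ in this set.}
\]
This is trivial for $x=y$. If $x\in V_{y,n}$ and $k>n$, then $U_y\cap[x\res k]=U_{y_n}\cap[x\res k]$, and $\Phi_{yw}=\varphi_{y,n}\circ\Phi_{y_nw}$ for $w$ in this set. So the claim follows by induction on $\rk(y)$.

Declare a set open if, with each point $x$, it contains $U_x\cap[x\res k]$ for some $k$. The sets $[\sigma]$ are clopen, so the topology is Hausdorff. By the claim, the sets $U_y$ are open and \eqref{e:coh} holds.

Each $U_y$ is compact, by induction on the rank. Indeed, the complement in $U_y$ of a basic neighbourhood of $y$ is a finite union of sets $V_{y,n}$, and $V_{y,n}$ is closed in the compact set $U_{y_n}$. Finally, all points of $U_y\setminus\{y\}$ have smaller rank than $y$. So a point of least rank in a subset is isolated in it.
\end{proof}

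Let $W$ be the resolution of this system. It is fragmented and has weight at most $\cc$. If infinitely many $n$ are active for $y$, then the corresponding points $y_n$ converge to $y$, and $\Phi_{yy_n}=\varphi_{y,n}$.

\begin{proposition}\label{p:W}
Let $S$ be a scattered compact space, let $L\subseteq P(S)$ be closed, and let $\pi\colon L\to W$ be a continuous surjection. For every $0<\varepsilon<1$ there are $\mu,\mu'\in L$ with $\|\mu-\mu'\|\le2\varepsilon$ and $d(\pi(\mu),\pi(\mu'))=1$.
\end{proposition}

\begin{proof}
For integers $N\ge k\ge(1-\varepsilon)N>0$, consider the compact set
\[
L_{N,k}=\Bigl\{(\mu,a)\in L\times S^k\Bigm|\mu\ge\tfrac1N\textstyle\sum_{i=1}^k\delta_{a_i}\Bigr\}.
\]
Every $\mu\in L$ is atomic. Rounding down the masses of finitely many atoms to multiples of $1/N$, we see that $(\mu,a)\in L_{N,k}$ for some $N$, $k$ and $a$. Hence $\Lambda$ is the union of the countably many sets
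\[
D_{N,k}=\{x\in\Lambda\mid\pi(\mu)\in M_x\text{ for some }(\mu,a)\in L_{N,k}\}.
\]
We apply Baire's theorem to the \emph{product} topology on $\cc^\N$, with $\cc$ discrete, which is completely metrisable. It gives $N$, $k$ and a finite sequence $\sigma_0$ such that $D_{N,k}$ meets $[\sigma]$ for every $\sigma\supseteq\sigma_0$.

Call $\mu,\mu'\in L$ \emph{linked} if $(\mu,a),(\mu',a)\in L_{N,k}$ for a common $a\in S^k$. Linked measures dominate a common measure of mass at least $1-\varepsilon$, so $\|\mu-\mu'\|\le2\varepsilon$. For $\sigma\supseteq\sigma_0$, put
\[
r(\sigma)=\sup\{d(\pi(\mu),\pi(\mu'))\mid\mu,\mu'\text{ are linked and }\pi(\mu),\pi(\mu')\in M_x\text{ for some }x\in[\sigma]\}.
\]
The set on the right is nonempty by the choice of $\sigma_0$, and $r(\sigma)$ does not increase when $\sigma$ is extended.

Fix a sequence $(z_j)$ in $\Delta$ that has every point of $\Delta$ as a subsequential limit. We construct $\sigma_0\subset\sigma_1\subset\cdots$ as follows. Given $\sigma_j$, choose $v_j\in[\sigma_j]$ and linked measures $\mu_j,\mu'_j$ with $\pi(\mu_j),\pi(\mu'_j)\in M_{v_j}=Q$ and
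\[
r(\sigma_j)-2^{-j}\le r_j\coloneqq d(\pi(\mu_j),\pi(\mu'_j))\le r(\sigma_j).
\]
The map $\psi_j\colon Q\to Q$ given by $\psi_j(p)=(d(\pi(\mu_j),p),z_j)$ is a morphism. It sends $\pi(\mu_j)$ to $(0,z_j)$ and $\pi(\mu'_j)$ to $(r_j,z_j)$. Choose $\xi>\rk(v_j)$ with $(x_\xi,\theta_\xi)=(v_j,\psi_j)$, and obtain $\sigma_{j+1}$ by appending $\xi$ to $\sigma_j$.

Let $y=\bigcup_j\sigma_j$ and $r=\lim_jr(\sigma_j)=\lim_jr_j$. For each $j$, the length $n$ of $\sigma_j$ is active for $y$, with $y_n=v_j$ and $\varphi_{y,n}=\psi_j$. So, by \eqref{e:conv}, along any subsequence with $z_j\to z$ the points $\pi(\mu_j)$ and $\pi(\mu'_j)$ converge to the points $(0,z)$ and $(r,z)$ of $M_y$.

Let $F$ be the set of all $(a,z)\in S^k\times\Delta$ for which there are $(\mu,a),(\mu',a)\in L_{N,k}$ such that $\pi(\mu)$ and $\pi(\mu')$ are the points $(0,z)$ and $(r,z)$ of $M_y$. This set is compact. By the previous paragraph and the compactness of $L_{N,k}$, it projects onto $\Delta$. Hence $F$ is not scattered, and its projection to the scattered space $S^k$ is not injective. So there are $(a,z),(a,z')\in F$ with $z\neq z'$.

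This gives linked measures $\mu,\mu'$ that $\pi$ sends to the points $(0,z)$ and $(r,z')$ of $M_y$. Since $y\in[\sigma_j]$ for every $j$, we obtain
\[
\min\{1,\,r+d(z,z')\}=d(\pi(\mu),\pi(\mu'))\le\inf_jr(\sigma_j)=r .
\]
As $d(z,z')>0$, this forces $r=1$. Thus $\mu$ and $\mu'$ are as required.
\end{proof}

\begin{theorem}[Answer to (Q2)]\label{t:Q2}
The space $K=T_{\aleph_0}(W,I)$ is a Radon--Nikod\'ym compact space of weight at most $\cc$. It is not a continuous image of a closed subspace of $P(S)$ for any scattered compact space $S$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{l:res} and Remark~\ref{r:weight}. Suppose that $L\subseteq P(S)$ is closed and that $\pi\colon L\to K$ is a continuous surjection. By Proposition~\ref{p:in}, there is a copy $W'$ of $W$ such that the surjection $\pi^{-1}(W')\to W'$ is uniformly continuous. This contradicts Proposition~\ref{p:W}.
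\end{proof}

\begin{corollary}
There is an Asplund space that is not isomorphic to a subspace of any Banach space generated by a space $C(S)$ with $S$ scattered and compact.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:known}(1), we may regard the space $K$ of Theorem~\ref{t:Q2} as a weak$^*$ compact subset of $E^*$, with $E$ Asplund. Suppose that $E$ is isomorphic to a subspace of $Z$ and that $A\colon C(S)\to Z$ has dense range. By the Hahn--Banach theorem, $K$ is a continuous image of a weak$^*$ compact subset of $Z^*$. The injective map $A^*$ carries this subset homeomorphically into a ball of $C(S)^*$, say of radius $c$. That ball is the image of $P(S\sqcup S)$ under the continuous map $(\mu_1,\mu_2)\mapsto c(\mu_1-\mu_2)$. Hence $K$ is a continuous image of a closed subspace of $P(S\sqcup S)$, a contradiction.
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{t:Q2} differs from the one in Theorem~\ref{t:Q1}. As a metric space, $T_{\aleph_0}(W,I)$ is a union of copies of $Q$, $I$ and single points at mutual distance $1$. Since compact metric spaces embed into $\ell_2$, it is uniformly homeomorphic to a subset of a Hilbert space. Thus even a compatible fragmenting metric of this kind does not guarantee a representation by measures. We do not know the least possible weight of a counterexample to (Q1) or (Q2).
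\end{remark}

\end{document}
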